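\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\St}{\operatorname{star}}

\title{Disjoint directed cycles in plane digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that decides whether an $n$-vertex planar digraph has $k$ vertex-disjoint directed cycles in time $2^{O(\sqrt k\log k)}n^{O(1)}$. The best earlier bound that we know of is doubly exponential in $k$. Under the exponential time hypothesis, our exponent is optimal up to the logarithm. The algorithm cuts the digraph along curves that may be crossed by many of the cycles, but along which the direction of crossing changes only $O(\sqrt k)$ times.
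\end{abstract}

\section{Introduction}

The following is a standard consequence of the grid theorem for planar graphs (see~\cite{DFHT,DPBF}; an earlier subexponential bound is in~\cite{KLL}):

\begin{thm}\label{undirected}
One can decide whether an $n$-vertex planar graph has $k$ vertex-disjoint cycles in time $2^{O(\sqrt k)}n^{O(1)}$.
\end{thm}

The reason is that a $t\times t$ grid has about $t^2/4$ disjoint cycles, so a planar graph without $k$ disjoint cycles has tree-width $O(\sqrt k)$. Is there anything like \ref{undirected} for digraphs? The argument breaks down at once. An acyclic digraph can have huge tree-width, and directed tree-width is no substitute, because the cylindrical grid of order $t$ has only $t$ disjoint directed cycles.

Dorn, Fomin, Lokshtanov, Raman and Saurabh~\cite{beyond} asked for subexponential algorithms on planar digraphs, and singled out the problem of meeting all directed cycles with $k$ vertices. For that problem, Lokshtanov, Saurabh and Xue~\cite{LSX} recently found a single-exponential algorithm, and Sheng and Xiao~\cite{SX} a polynomial kernel. Less is known about the dual problem of packing directed cycles. In general digraphs it is polynomial for each fixed $k$~\cite{RRST}, but W[1]-hard~\cite{slivkins}. In planar digraphs the edge-disjoint version is settled by the Lucchesi--Younger theorem~\cite{LY}, and the vertex-disjoint version has a $(3+\varepsilon)$-approximation~\cite{STV}. To solve it exactly, one can guess how the cycles visit a feedback vertex set of size $O(k)$, and apply the disjoint paths algorithm of Cygan, Marx, Pilipczuk and Pilipczuk~\cite{CMPP}. This takes time $2^{2^{O(k^2)}}n^{O(1)}$, and we know of nothing better in the literature. We will prove:

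\begin{thm}\label{main}
There is a deterministic algorithm that, given an $n$-vertex planar digraph and an integer $k\ge2$, finds $k$ vertex-disjoint directed cycles or decides that there are none, in time $2^{O(\sqrt k\log k)}n^{O(1)}$.
\end{thm}

The exponent cannot be reduced to $o(\sqrt k)$ unless the exponential time hypothesis fails; see \ref{lower}.

The idea comes from a paper of Chudnovsky and Seymour~\cite{CS}. They measure a cut of a plane digraph by the number of times the direction of its edges changes, so that a long interval of edges all crossing the same way costs almost nothing. By layering the dual with directed cuts, they show that a plane digraph with no large ``diwall'' can be carved up by cheap cuts. (A related measure, ``alternation'', appears in~\cite{CMPP}.) A $t\times t$ diwall has $\Omega(t^2)$ disjoint directed cycles, so this is the right kind of width for our problem.

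We cannot use their theorem as it stands. It gives $O(k)$ changes rather than $O(\sqrt k)$, and it does not limit the number of ways in which the cycles can cross one interval. We will choose the cuts and the cycles together, so that each interval is a shortest path through the dual layering and is crossed by the cycles as often as it can be. The two ends of an interval then determine the interval and all its crossings.

As in~\cite{CS}, there are two stages. In sections 3 and 4 we handle digraphs of maximum degree $\Delta$, in time $(k\Delta)^{O(\sqrt k)}n^{O(1)}$. Here we also borrow the idea of Marx and Pilipczuk~\cite{MP} of guessing separators in the Voronoi diagram of an unknown solution, and the dynamic programming of~\cite{DPBF}. In sections 5 to 8 we show that the degree can be made polynomial in $k$. The difficulty there is that one vertex may be incident with very many regions bounded by directed cycles, and we must discard most of them.

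\section{Drawings}

A {\em packing} is a set of pairwise vertex-disjoint directed cycles, and $\nu(G)$ is the maximum size of a packing in $G$. A {\em didrawing} is a digraph drawn in the sphere without crossings. By subdividing edges, we may assume that its underlying graph is simple. We call it {\em solid} if it is strongly connected and its underlying graph is 2-connected.

\begin{thm}\label{solid}
A maximum packing in an $n$-vertex didrawing $G$ can be found in polynomial time, with at most $n$ calls to an algorithm that solves the same problem in solid subdigraphs of $G$.
\end{thm}
\Proof Strong components can be treated separately. Suppose that $G$ is strongly connected and has an end-block $B$ with cut-vertex $c$. Then $B$ is solid. Solve $B$ with one call, and $B\setminus c$ recursively. If $\nu(B\setminus c)=\nu(B)$, take the packing of $B\setminus c$ and recurse on $G\setminus(V(B)\setminus\{c\})$. Otherwise take the packing of $B$ and recurse on $G\setminus V(B)$; nothing is lost, since a packing that uses $c$ in a cycle outside $B$ has at most $\nu(B)-1$ cycles in $B$. The two recursive calls are on vertex-disjoint subdigraphs, and the bound follows. This proves \ref{solid}.\bbox

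We need two known results. The first is from~\cite{STV}. The second combines the 3-approximation for planar feedback vertex set in~\cite{GW} with the theorem of~\cite{STV} that some $12\nu(G)$ vertices meet all directed cycles.

\begin{thm}\label{approx}
In a planar digraph $G$ one can find in polynomial time a packing of size at least $\nu(G)/4$, and a set of at most $36\nu(G)$ vertices meeting every directed cycle.
\end{thm}

From now until the proof of \ref{main}, $G$ is a solid $n$-vertex didrawing, and we are given a set of vertices, called {\em hubs}, meeting every directed cycle. Let $\eta\ge2$ be at least the number of hubs; so $\nu(G)\le\eta$.

Every region of $G$ is bounded by a cycle, and the region is {\em directed} if this cycle is directed. For a vertex $v$, $\St(v)$ is the set of regions incident with $v$. For a region or set of regions $X$, $V(X)$ is the set of vertices incident with it. The {\em radial graph} $R$ has the vertices and regions of $G$ as its {\em nodes}, with an edge $vx$ whenever $x\in\St(v)$. It is a 2-connected plane graph, and each of its regions is a quadrilateral containing one edge of $G$.

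A {\em $+$step} goes from the region on the right of an edge to the region on its left, and a {\em $-$step} is the reverse. For $\sigma\in\{+,-\}$, a set of regions is {\em $\sigma$-closed} if no $\sigma$-step leaves it, and the {\em $\sigma$-closure} of a set is defined accordingly. A set of regions is {\em connected} if it is connected in the dual graph. The {\em holes} of a connected set are the components of its complement. We use the following facts without further comment.
\begin{itemize}
\item The left side of a directed cycle is $+$closed, and its right side is $-$closed.
\item An edge lies in a directed cycle if and only if no closed walk of $+$steps crosses it. Hence from any region of $G$, repeated $\sigma$-steps lead to a directed region, and that region is incident with a hub.
\item Each hole $P$ of a connected $\sigma$-closed set is $(-\sigma)$-closed, and is one side of a directed cycle $\partial P$. (The edges around $P$ form a bond of the dual.)
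\end{itemize}

A vertex is {\em bimodal} if the edges entering it are consecutive around it. The {\em change number} of a region is the number of its corners at which both edges enter the vertex or both leave it. The next count is well known; it is also the main tool of~\cite{LSX}.

\begin{thm}\label{euler}
In a strongly connected didrawing with an edge, the number of non-bimodal vertices plus the number of regions with change number at least four is less than the number of regions with change number zero.
\end{thm}
\Proof Let $2a(v)$ be the number of corners at $v$ between an entering and a leaving edge, and let $2c(x)$ be the change number of $x$. Each corner is counted exactly once, so Euler's formula gives $\sum_v(a(v)-1)+\sum_x(c(x)-1)=-2$. Since $a(v)\ge1$ for all $v$, this proves \ref{euler}.\bbox

\section{Potentials}

In this section and the next, $G$ has maximum degree at most $\Delta$. By subdividing again, we assume that every edge has an end of degree two.

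Replace each edge $vx$ of $R$, where $v\in V(G)$, by two arcs. The arc $x\to v$ has length $0$. The arc $v\to x$ has length $1$, except that it has length $0$ if $v$ has degree two and $x$ is on the right of its edges. A {\em potential} is an integer function $g$ on the nodes such that $g(z)-g(y)$ is at most the length of $y\to z$, for every arc. Then $g$ varies by at most one on each star, and increases by $0$ or $1$ along each $+$step. Let $G[g]$ consist of the edges across which it increases by $1$. In $G[g]$, every vertex has equal indegree and outdegree.

Conversely, the union of any packing is $G[f]$ for a potential $f$ with $|f|\le\eta$: use winding numbers on the regions, and let $f(v)$ be the minimum of $f$ on $\St(v)$. (This way of describing planar circulations is classical; see~\cite{KNK}.)

A {\em site} is a triple $(z,a,X)$, where $z$ is a node, $a$ is an integer, and $X$ is a set of regions adjacent to $z$ in $R$. A {\em walk from the site} is a walk along arcs, starting at $z$. Its {\em cost} is $a$ plus its length, except that a first arc $z\to x$ with $x\in X$ is counted as having length $0$. To break ties, number the arcs $1,2,\ldots$, and add $2^{-i}$ to the cost for each use of the $i$th.

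Let $\Sigma$ be a nonempty set of sites with distinct nodes. We call $\Sigma$ {\em consistent} if, for each site, the cheapest walk from $\Sigma$ to its node is its own trivial walk. Nonempty subsets of consistent sets are consistent. If $\Sigma$ is consistent, the cheapest walks from $\Sigma$ are unique, are paths, and are closed under taking initial segments. So they form a spanning forest $\mathcal F(\Sigma)$ of $R$, with one tree rooted at each site. Let $g_\Sigma(y)$ be the integer part of the least cost of a walk to $y$. Then $g_\Sigma$ is a potential, and along each arc of the forest whose tail is not a root, it increases by exactly the length of the arc.

A site $(z,a,X)$ is a {\em candidate} if
\begin{itemize}
\item $z$ is a hub, a non-bimodal vertex, or a region with change number at least four;
\item $|a|\le\eta$; and
\item $X$ is empty or consists of consecutive regions around the vertex $z$.
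\end{itemize}
There are at most $\eta\Delta$ directed regions, so by \ref{euler} there are $(\eta\Delta)^{O(1)}$ candidates.

\begin{thm}\label{sites}
There is a consistent set $\Sigma$ of at most $3\eta$ candidates such that $G[g_\Sigma]$ is the union of a maximum packing.
\end{thm}
\Proof Take a maximum packing, with potential $f$ as above. Obtain $G_1$ from $G$ by deleting all edges at hubs that are not in $G[f]$. Let $G_2$ be the union of the directed cycles of $G_1$.

The {\em pins} are the hubs, the non-bimodal vertices of $G_2$, and the regions of $G$ with change number at least four that are also regions of $G_2$. Every directed boundary walk of a component of $G_2$ contains a hub, and hubs have degree at most two in $G_2$. So by \ref{euler}, applied to each component, there are at most $3\eta$ pins.

For each pin $z$ take the site $(z,f(z),X)$, where $X$ is the set of regions $x$ adjacent to $z$ in $R$ with $f(x)=f(z)$. Let $\Sigma$ be the set of these candidates. Every walk from $\Sigma$ to a node $y$ costs at least $f(y)$, and strictly more if it is nontrivial. Hence $\Sigma$ is consistent, and $g=g_\Sigma$ satisfies $g\ge f$. Equality holds on the pins, and on the stars of the pins that are vertices.

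\step{1}{$G[g]$ is a union of disjoint directed cycles of $G_2$.}
It agrees with $G[f]$ at the hubs, and is Eulerian, so it is contained in $G_2$. It also agrees with $G[f]$ at the non-bimodal vertices of $G_2$. At any other vertex, $g$ is monotone as we pass across the entering edges, and varies by at most one. So at most one of these edges is in $G[g]$. This proves (1).

\medskip
Thus $f$ and $g$ can be regarded as functions on the regions of $G_2$.

\step{2}{If $f,g$ differ on a region $x$ of $G_2$, then $x$ is bounded by a cycle with change number two, whose vertices are all bimodal in $G_2$.}
Since they differ, $x$ includes no region of $G$ incident with a hub. Suppose that $x$ includes an edge $e$ of $G$. Then $e$ belongs to $G_1$ but to no directed cycle of $G_1$, so some closed walk of $+$steps in $G_1$ crosses $e$. This walk crosses no edge of $G_2$, and hence stays in $x$. It is therefore a closed walk of $+$steps in $G$, which is impossible. So $x$ is a region of $G$. It is not directed, since it is incident with no hub; and neither it nor any of its vertices is a pin. This proves (2).

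\medskip
Fix an integer $c$. The sets $\{f>c\}\subseteq\{g>c\}$ of regions of $G_2$ are $+$closed, and $G_2$ has no closed walk of $+$steps. So we can pass from the first set to the second by adding one region at a time, keeping the set $+$closed.

When $x$ is added, its neighbours in the set are the regions one $+$step from $x$. By (2), they lie along one directed path in the boundary of $x$. At each internal vertex of this path, bimodality lets us take $+$steps from $x$ in both directions around the vertex until the two sequences meet. Hence these neighbours all lie in one component, and adding $x$ does not change the number of components.

So $\{f>c\}$ and $\{g>c\}$ have the same number of components, and similarly so do $\{f\le c\}$ and $\{g\le c\}$. The number of cycles of $G[f]$ between levels $c$ and $c+1$ is one less than the total number of components of $\{f>c\}$ and $\{f\le c\}$. By (1), the same holds for $g$. Summing over $c$, we find that $G[g]$ has as many cycles as $G[f]$. This proves \ref{sites}.\bbox

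\section{Carvings}

Let $M$ be the dual of $R$. It is 2-connected and 4-regular, and we identify its vertex set with $E(G)$. For a consistent set $\Sigma$, let $\Omega(\Sigma)$ be the spanning subgraph of $M$ formed by the edges dual to those not in $\mathcal F(\Sigma)$. It is connected and has $|\Sigma|$ regions.

The {\em core} of $\Omega(\Sigma)$ is obtained by repeatedly deleting vertices of degree at most one. A {\em fork} of $\Sigma$ is a vertex with degree at least three in the core. By Euler's formula there are at most $2|\Sigma|$ forks.

\begin{thm}\label{forks}
Every fork of a consistent set $\Sigma$ is a fork of a subset of $\Sigma$ of size at most $12$.
\end{thm}
\Proof Let $yz$ be an edge of $R$ not in $\mathcal F(\Sigma)$. If $y,z$ are in different trees, its dual edge lies in a cycle of $\Omega(\Sigma)$. Otherwise its dual edge is a bridge. In that case it lies in the core if and only if the cycle formed by $yz$ and the tree has the root of another tree on each side.

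A fork is a quadrilateral of $R$. Let $\Sigma'$ contain the sites at the roots of its four nodes. For each of its sides dual to a bridge in the core, add two sites as just described. The cheapest walks to the four nodes are the same for $\Sigma'$ as for $\Sigma$, so the sides dual to core edges remain so. This proves \ref{forks}.\bbox

Consequently we can compute a set $\mathcal E$ of $(\eta\Delta)^{O(1)}$ vertices of $M$ that contains all forks of all consistent sets of candidates.

A {\em carving} of a graph is a tree with all degrees one or three, whose leaves are the vertices of the graph. Each edge of the tree splits the vertices into two {\em parts}, and so defines a {\em cut}. We use two facts. First, by the separator theorem~\cite{LT}, an $m$-vertex planar graph of bounded degree has a carving whose cuts have $O(\sqrt m)$ edges. The second is due to Seymour and Thomas~\cite{ST}:

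\begin{thm}\label{bond}
Suppose that a 2-connected graph with nonnegative integer edge-weights has a carving whose cuts have weight at most $t$. Then it has such a carving in which every part induces a connected subgraph.
\end{thm}

Now fix $\Sigma$ as in \ref{sites}, and write $g,\mathcal F,\Omega$ for $g_\Sigma,\mathcal F(\Sigma),\Omega(\Sigma)$. An edge of $\Omega$ is {\em cheap} if it is incident with a fork, and {\em dear} otherwise.

\begin{thm}\label{carving}
There is a carving of $M$ in which every cut is a bond, and contains $O(\sqrt\eta)$ cheap edges and $O(1)$ dear edges.
\end{thm}
\Proof Give cheap edges weight $1$, dear edges weight $\lceil\sqrt\eta\rceil$, and the other edges of $M$ weight $0$. By \ref{bond}, it suffices to find a carving whose cuts have weight $O(\sqrt\eta)$.

If there is no fork, then $\Omega$ has at most one cycle, and so has a carving with $O(1)$ edges in each cut. Otherwise, deleting the forks from $\Omega$ leaves $O(\eta)$ trees, each joined to the forks by at most two edges. Contract each of these trees. The result is planar, has $O(\eta)$ vertices and maximum degree at most four, and has only cheap edges. Take a carving of it with cuts of size $O(\sqrt\eta)$. Then refine each contracted tree by a carving with $O(1)$ edges of $\Omega$ in each cut. This proves \ref{carving}.\bbox

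For $F\subseteq E(G)$, a {\em partial solution on $F$} is a subdigraph with edges in $F$, with all indegrees and outdegrees at most one, in which every vertex incident only with edges of $F$ has equal indegree and outdegree. Its {\em value} is its number of cycles. Its {\em state} consists of
\begin{itemize}
\item the set $F$;
\item the indegree and outdegree of each vertex incident with edges both in and not in $F$; and
\item the pairs of first and last vertices of those components that are paths with at least one edge.
\end{itemize}

\begin{thm}\label{states}
In time $(\eta\Delta)^{O(\sqrt\eta)}n^{O(1)}$, and without knowing $\Sigma$, we can list a set of states that contains, for every part $F$ of the carving in \ref{carving}, the state of the restriction of $G[g]$ to $F$.
\end{thm}
\Proof The bond around $F$ is dual to a cycle $N$ of $R$, with $F$ on one side. This cycle consists of $w=O(\sqrt\eta)$ edges not in $\mathcal F$, and $w$ paths of $\mathcal F$, possibly trivial. All but $O(1)$ of these $w$ edges are sides of quadrilaterals in $\mathcal E$. Each of the $w$ paths is determined by its two ends and the site at the root of its tree, since it is the symmetric difference of the cheapest walks from that site to its ends. So there are $(\eta\Delta)^{O(\sqrt\eta)}n^{O(1)}$ possibilities for $N$ and $F$, and we can list them.

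Split each of the $w$ paths at its node nearest the root. We obtain at most $2w$ paths directed away from the roots; call them {\em intervals}. For the $O(w)$ ends of intervals that are vertices of $G$, we try all indegrees and outdegrees.

Any other vertex $v$ of $G$ in $N$ lies in an interval, between arcs $x\to v\to y$. It is not a root, so $g(y)-g(x)$ equals the length of $v\to y$. If this length is $0$, then $v$ has degree two and is not in $G[g]$. If it is $1$, then a cycle of $G[g]$ crosses $N$ at $v$, with $y$ on its left. Either way, the degrees at $v$ are determined. Moreover, all crossings in the interior of one interval have the same direction. There are at most $\eta$ of them, because $g$ varies by at most $\eta$ on the regions.

Thus the ends of the paths of the partial solution form $O(w)$ runs around $N$. Each run has size at most $\eta$, and consists only of first vertices or only of last vertices. The paths are disjoint and lie in a disc, so they give a non-crossing matching. This matching is determined by the number of its pairs between each two runs, and by outerplanarity only $O(w)$ of these numbers are nonzero. So there are $\eta^{O(w)}$ possibilities. This proves \ref{states}.\bbox

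We deduce the first half of the main result:

\begin{thm}\label{degree}
If $G$ has maximum degree at most $\Delta$, a maximum packing can be found in time $(\eta\Delta)^{O(\sqrt\eta)}n^{O(1)}$.
\end{thm}
\Proof Take the list from \ref{states}, and add the state with $F=E(G)$. For each state, in increasing order of $|F|$, we store at most one partial solution with that state. If $|F|=1$ we find it directly. Otherwise we try all pairs of stored partial solutions on two sets that partition $F$. Among the unions that are partial solutions with the required state, we keep one of largest value. Whatever is stored for $E(G)$ is the union of a packing.

Consider partial solutions on two disjoint sets. Their states determine whether their union is a partial solution, and if so, its state and the number of new cycles created. Hence, by induction along the carving, for each part $F$ the solution stored for the state of the restriction of $G[g]$ to $F$ has value at least that of the restriction. Combining two complementary parts, we see that the packing stored for $E(G)$ is maximum. This proves \ref{degree}.\bbox

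\section{Balls and necks}

Now we drop the bound on the degree. A {\em $\sigma$-hop} from a vertex $u$ to a vertex $w$ is a sequence of $\sigma$-steps, possibly empty, from a region in $\St(u)$ to one in $\St(w)$. Let $d^\sigma(u,w)$ be the least number of $\sigma$-hops needed to get from $u$ to $w$.

If $S$ is a vertex we put $V(S)=\{S\}$. When a vertex or region $S$ is an argument of $d^\sigma$, we take the minimum over $V(S)$. The {\em balls} around $S$ are defined as follows. The set $B_1^\sigma(S)$ is the $\sigma$-closure of the union of the stars of the vertices in $V(S)$, and $B_{j+1}^\sigma(S)$ is obtained in the same way from $V(B_j^\sigma(S))$. Each ball is connected and $\sigma$-closed, and
$$V(B_j^\sigma(S))=\{w: d^\sigma(S,w)\le j\}.$$
A hole of a ball is {\em large} if it includes the star of a hub. So a ball has at most $\eta$ large holes.

Let $h,h'$ be hubs, let $P$ be a large hole of $B_1^\sigma(h)$, and let $P'$ be a large hole of $B_1^\sigma(h')$. Put
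$$K=P\cap B_1^\sigma(h'),\qquad K'=P'\cap B_1^\sigma(h).$$
A vertex is a {\em neck} if it belongs to $V(K)\cap V(K')$ for some choice of $\sigma,h,h',P,P'$.

\begin{thm}\label{necks}
There are at most $8\eta^5$ necks.
\end{thm}
\Proof There are at most $2\eta^4$ choices, so it suffices to show that for each, $m=|V(K)\cap V(K')|\le4\eta$. We may assume that $m\ge2$. Note that $K\subseteq P\setminus P'$ and $K'\subseteq P'\setminus P$.

Each region of $K$ is reached by $\sigma$-steps from $\St(h')$, and since $P$ is $(-\sigma)$-closed, these steps stay in $K$. The regions of $\St(h')$ in $P$ are consecutive around $h'$, because $\partial P$ is a cycle. So $K$ is connected, and similarly so is $K'$. Draw a tree through the regions of $K$ whose leaves are the $m$ vertices, and another through the regions of $K'$. The two trees divide the sphere into $m$ cells.

Each cell includes an angle between the two trees at one of the $m$ vertices. Since $P,P'$ are both $(-\sigma)$-closed, no edge has $P\setminus P'$ on one side and $P'\setminus P$ on the other. So this angle contains a region that is in $P\cap P'$ or outside $P\cup P'$. Let $X$ be the component containing it of $P\cap P'$, or of the complement of $P\cup P'$, respectively. Then $X$ lies within the cell.

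Now $X$ is $+$closed or $-$closed, so its boundary includes a directed cycle of $\partial P\cup\partial P'$, and hence a hub. A hub has degree at most four in $\partial P\cup\partial P'$, and so lies on the boundaries of at most four such sets $X$. Thus $m\le4\eta$. This proves \ref{necks}.\bbox

A {\em landmark} is a hub or a neck. Let $\ell\le 9\eta^5$ be the number of landmarks.

\section{Pushing cycles inwards}

Let $r$ be a hub. For a directed cycle $Z$ not containing $r$, its {\em inside} $I(Z)$ is the set of regions on the side of $Z$ away from $r$. The members of a packing avoiding $r$ are ordered by inclusion of their insides, so we can speak of minimal members and of children. The next result says that the cycles can be made to follow the boundaries of balls. Necks are needed where a cycle and its child turn in opposite directions.

\begin{thm}\label{push}
Let $\mathcal A$ be a packing avoiding $r$, in which the inside of each minimal member is a single region, and let $\mathcal M$ be the set of these regions. Then there is a packing $\mathcal A'$ avoiding $r$, of the same size and with the same minimal members, such that:
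\begin{itemize}
\item the inside of each member of $\mathcal A'$ is included in the inside of a member of $\mathcal A$; and
\item for each edge $e$ of each non-minimal $Z\in\mathcal A'$, the region of $I(Z)$ incident with $e$ belongs to a ball $B^\sigma_j(S)\subseteq I(Z)$, where $j\le\eta$ and $S$ is a landmark or a member of $\mathcal M$.
\end{itemize}
\end{thm}
\Proof Choose $\mathcal A'$ satisfying everything except the last bullet, with $\sum_Z|I(Z)|$ minimum. Minimal members have {\em height} zero, and the height of any other member is one more than the largest height of its children. We prove the last bullet by induction on the height of $Z$, with $j$ at most this height, and with $\sigma$ such that $I(Z)$ is $\sigma$-closed.

Let $Y$ be the union of all balls with these properties that are included in $I(Z)$. Let $O$ be the component of the complement of $Y$ that contains the regions not in $I(Z)$. Then $O$ is $(-\sigma)$-closed and includes $\St(r)$.

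\step{1}{If $Z'$ is a child of $Z$, then no vertex $v$ of $Z'$ is incident with a region of $O$.}
The stars of all vertices in $V(I(Z'))$ are included in $I(Z)$. If $Z'$ is minimal, bounding $S\in\mathcal M$, then $\St(v)\subseteq B^\sigma_1(S)\subseteq Y$. If $Z'$ is not minimal and $I(Z')$ is $\sigma$-closed, then inductively $v$ is incident with a ball $B_j^\sigma(S)\subseteq I(Z')$, and so $\St(v)\subseteq B^\sigma_{j+1}(S)\subseteq Y$.

So we may assume that $Z'$ is not minimal and $I(Z')$ is $(-\sigma)$-closed. For every landmark $u\in V(I(Z'))$ we have $B_1^\sigma(u)\subseteq Y$. Suppose that $v$ is incident with $x\in O$. Then $v$ is not a landmark. Choose $x'\in I(Z')$ incident with $v$.

Take $(-\sigma)$-steps from $x$ and from $x'$ until we reach directed regions. We obtain hubs $h\in V(O)$ and $h'\in V(I(Z'))$, with $x\in B_1^\sigma(h)$ and $x'\in B_1^\sigma(h')$. Since $B_1^\sigma(h')\subseteq Y$, the set $O$ lies in a large hole $P'$ of $B_1^\sigma(h')$.

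Also, $I(Z')$ is disjoint from $B_1^\sigma(h)$. For otherwise, being $(-\sigma)$-closed, it would meet $\St(h)$; and then $\St(h)\subseteq Y$, contrary to $h\in V(O)$. Since $Z'$ has a child, $I(Z')$ includes the star of a hub. So it lies in a large hole $P$ of $B_1^\sigma(h)$. But now $x'$ and $x$ show that $v$ is a neck, a contradiction. This proves (1).

\medskip
By (1), $O$ is disjoint from the insides of the children of $Z$. Let $X$ be a hole of $O$ that includes the inside of some child. Then $X\subseteq I(Z)$, and every vertex of the directed cycle $\partial X$ is incident with $O$. By (1), $\partial X$ is disjoint from all members of $\mathcal A'$ other than $Z$.

Replacing $Z$ by $\partial X$ does not change the minimal members, so $X=I(Z)$ by the choice of $\mathcal A'$. Thus the inner region of each edge of $Z$ is adjacent to $O$ and not in $O$, and hence belongs to $Y$. This proves \ref{push}.\bbox

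\section{Petals}

It remains to restrict the choice of the minimal cycles. Throughout this section $h$ is a fixed hub, and a {\em petal} is a directed region incident with $h$. An {\em obstacle} is a pair $(\sigma,S)$, where $S$ is a landmark or a directed region, $h\notin V(S)$, and $d^\sigma(S,h)\le\eta+1$. We call $S$ its {\em centre}. The obstacle {\em blocks} a petal $q$ if
$$d^\sigma(S,q)<d^\sigma(S,h).$$
The goal of the section is:

\begin{thm}\label{petals}
In polynomial time we can find a set $\Lambda_h$ of $\eta^{O(1)}$ petals with the following property. For every petal $p$, and every set $\mathcal M$ of at most $\eta$ directed regions, there exists $q\in\Lambda_h$ such that every obstacle that blocks $q$, and whose centre is a landmark or in $\mathcal M$, also blocks $p$.
\end{thm}

Let $\Pi$ be the plane graph obtained from $R$ by adding the edges of the dual of $G$. Fix a sign $\sigma$. For a vertex $v$, let $\lambda(v)=d^\sigma(v,h)$. For a region $x$, let $\lambda(x)$ be one more than the minimum of $\lambda$ over the vertices incident with the $\sigma$-closure of $x$. Thus $\lambda$ does not decrease along $\sigma$-steps, and $\lambda(x)=1$ if and only if $x\in B_1^{-\sigma}(h)$. The following arcs, along edges of $\Pi$, are {\em tight}:
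\begin{itemize}
\item $v\to x$, where $x\in\St(v)$ and $\lambda(x)=\lambda(v)$;
\item a $\sigma$-step $x\to y$, where $\lambda(y)=\lambda(x)$; and
\item $x\to w$, where $x\in\St(w)$ and $\lambda(w)=\lambda(x)-1$.
\end{itemize}
A {\em tight path to a petal $q$} is a path of tight arcs ending in $V(q)\setminus\{h\}$, and we say that its nodes {\em reach} $q$. Its last node has $\lambda=1$, and all its other nodes have $\lambda\ge2$. In particular it contains neither $h$ nor any region incident with $h$. We can extend it through the node $q$ to $h$.

Call the vertices of $V(S)$ with smallest $\lambda$ the {\em nearest} vertices of $S$. Then an obstacle $(\sigma,S)$ blocks $q$ if and only if a nearest vertex of $S$ reaches $q$. We will often use that two tight paths that meet can be switched where they meet.

Put two petals in the same {\em class} if they are blocked by the same obstacles with landmark centres.

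\begin{thm}\label{classes}
There are $\eta^{O(1)}$ classes.
\end{thm}
\Proof Fix $\sigma$, and let $q_1,\ldots,q_4$ be petals in order around $h$. Suppose that a landmark $u$ reaches $q_1,q_3$, and a landmark $u'$ reaches $q_2,q_4$. The extended paths from $u$ include a cycle through $h$ that separates $q_2$ from $q_4$. So one of the tight paths from $u'$ meets one of those from $u$, and $u'$ reaches $q_1$ or $q_3$.

Hence the sets of petals blocked by the pairs $(\sigma,u)$, for landmarks $u$, form a system of VC-dimension at most three. The dual system has VC-dimension at most $15$~\cite{assouad}, so by the Sauer--Shelah lemma~\cite{sauer} these sets divide the petals into at most $(\ell+1)^{15}$ types. Considering both signs, this proves \ref{classes}.\bbox

Fix a class $\mathcal K$. For each member, consider the set of all obstacles that block it. For each such set that is minimal under inclusion, choose one member of $\mathcal K$ with that set, and let $\mathcal Q$ be the set of chosen members. Thus for any two distinct $q,q'\in\mathcal Q$, some obstacle blocks $q$ and not $q'$.

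\begin{thm}\label{lens}
Each vertex $v\ne h$ is incident with at most $2\ell+2$ members of $\mathcal Q$.
\end{thm}
\Proof Suppose not. The paths $hqv$ of $\Pi$, for $q\in\mathcal Q$ incident with $v$, divide the sphere into cells, and some two consecutive cells have no landmark in their interiors. Let $q$ be the petal between these two cells. Let $D$ be the closed disc that they form, and let $q'$ be a petal on its boundary.

Let $(\sigma,S)$ block $q$. If $v\in V(S)$ then it blocks $q'$. Otherwise $V(S)$ contains a landmark outside $D$, so the node $S$ is outside $D$, and no vertex of $V(S)$ is in $D$. A tight path from $V(S)$ to $q$ must enter $D$, and can only do so at $v$. So again $(\sigma,S)$ blocks $q'$. This contradicts the choice of $\mathcal Q$, and proves \ref{lens}.\bbox

A petal is {\em $\sigma$-exposed} if it is blocked by an obstacle $(\sigma,S)$ with $d^\sigma(S,h)\ge2$.

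\begin{thm}\label{twosided}
Only $\eta^{O(1)}$ members of $\mathcal Q$ are both $+$exposed and $-$exposed.
\end{thm}
\Proof Let $q$ be $\sigma$-exposed by $(\sigma,S)$. A vertex with $\lambda\ge2$ is incident only with regions with $\lambda\ge2$. So the stars of the vertices in $V(S)$, and the regions of a tight path from a nearest vertex of $S$ to $q$, all lie in one hole $P$ of $B_1^{-\sigma}(h)$. This hole includes the star of a landmark, so there are at most $\ell$ possibilities for it. The last vertex of the tight path lies in both $V(q)$ and $\partial P$. The cycle $\partial P$ avoids $h$, and has $h$ on its right if $\sigma=+$, and on its left if $\sigma=-$.

It therefore suffices to bound the number of $q\in\mathcal Q$ that meet two given directed cycles $C^+,C^-$, having $h$ on the right and on the left respectively. By \ref{lens}, at the cost of a factor $O(\ell)$, we may assume that these petals $q_1,\ldots,q_m$ contain distinct vertices $u_1,\ldots,u_m$ of $C^+$, and distinct vertices $w_1,\ldots,w_m$ of $C^-$. Number them so that $C^+$ passes through $u_1,\ldots,u_m$ in order. Then $C^-$ passes through $w_m,\ldots,w_1$ in order.

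Suppose that $m\ge8$. The subpath $C^+[u_1,u_3]$, extended through $q_1$ and $q_3$ to $h$, separates $q_2$ from $q_4$. So it meets $C^-[w_4,w_2]$, in $a$ say. Similarly $C^+[u_5,u_7]$ meets $C^-[w_8,w_6]$, in $b$ say. Following $C^+$ from $a$ to $b$, and $C^-$ back to $a$, gives a nontrivial closed directed walk. Hence $C^+[u_1,u_8]\cup C^-[w_8,w_1]$ contains a hub.

The same holds for each further block of eight petals, and each hub serves at most two blocks. So $m<16\eta+8$. This proves \ref{twosided}.\bbox

Let $\mathcal Q^\sigma$ be the set of members of $\mathcal Q$ that are not $(-\sigma)$-exposed. If an obstacle $(-\sigma,S)$ blocks a member of $\mathcal Q^\sigma$, then $S$ shares a vertex with that petal. In that case $(\sigma,S)$ is an obstacle too, and the two block exactly the same petals, namely those meeting $V(S)$. So in studying $\mathcal Q^\sigma$ we only need obstacles of sign $\sigma$.

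\begin{thm}\label{fan}
If an obstacle $(\sigma,S)$ does not block every member of $\mathcal K$, then it blocks only $\eta^{O(1)}$ members of $\mathcal Q^\sigma$.
\end{thm}
\Proof Let $\mathcal R$ be the set of members of $\mathcal Q^\sigma$ that it blocks. We may assume that $\mathcal R$ is large, and so $S$ is a directed region. No tight path from a nearest vertex of $S$ to a member of $\mathcal R$ contains a landmark. For that landmark would reach all members of $\mathcal K$, and then $(\sigma,S)$ would block them all.

Extend these tight paths backwards to the node $S$, and forwards to their petals. Within their union choose an out-tree rooted at $S$ whose leaves are the members of $\mathcal R$. Joining the leaves to $h$ divides the sphere into $|\mathcal R|$ cells. Call a cell {\em dirty} if it has a landmark in its interior. Call a node of the tree {\em special} if it is a directed region and not a leaf.

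\step{1}{There are at most $6\eta\ell$ special nodes.}
A special node is adjacent in $\Pi$ to a hub different from $h$. This hub is not in the tree, so the node lies on the boundary of a dirty cell. There are at most $\ell$ dirty cells, each bounded by two paths of the tree and two edges at $h$. Apart from the root, a path of the tree contains at most $\eta$ runs of consecutive regions with $\lambda\ge 2$, and only the first and last regions of a run can be directed. So it has at most $2\eta+1$ special nodes. This proves (1).

\medskip
By (1), we can choose a special node $T$, and $\mathcal R'\subseteq\mathcal R$ with $|\mathcal R'|\ge|\mathcal R|/(24\eta\ell)$, such that:
\begin{itemize}
\item $T$ is the last special node on the path of the tree to each member of $\mathcal R'$;
\item the node $T$ reaches all or none of $\mathcal R'$; and
\item if $(\sigma,T)$ is an obstacle, it blocks all or none of $\mathcal R'$.
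\end{itemize}
Keep only the paths from $T$ to $\mathcal R'$, and define cells again. At least one and at most $\ell$ of them are dirty. So there are consecutive members $q_1,\ldots,q_m$ of $\mathcal R'$, with $m\ge|\mathcal R'|/\ell$, such that the $m-1$ cells between them are not dirty. It suffices to show that $m\le2\eta+5$, and so we may assume that $m\ge4$.

Let $\phi_i$ be the path of the tree from $T$ to $q_i$. Every internal node of $\phi_i$ reaches $q_i$. Let $D$ be the closed disc formed by the $m-1$ cells. It is bounded by the parts of $\phi_1$ and $\phi_m$ from their last common node, and the path $q_1hq_m$.

The disc $D$ contains no landmark except $h$. So every directed region whose node is in the interior of $D$ is incident with $h$. In particular $T$ is not in the interior. Consequently the only directed regions in $D$ are petals and possibly $T$.

\step{2}{For $1<a<b<m$ there is a node $z(a,b)$ with $\lambda\le\eta+1$ that reaches neither $q_{a-1}$ nor $q_{b+1}$, and that has tight paths to $q_a$ and to $q_b$, within $D$, avoiding $T$, and disjoint except for their first node. Moreover, $z(a,b)$ lies on a tight path to $q_b$ that starts outside the interior of $D$.}
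Some obstacle $(\sigma,S')$ blocks $q_b$ and not $q_{b+1}$. Its centre is not a landmark and not $T$, so it is a directed region outside $D$. Let $A$ be a tight path to $q_b$ from a nearest vertex of $S'$. Then $A$ starts outside the interior of $D$, and none of its nodes reaches $q_{b+1}$. It avoids $T$, because if $T$ reaches $q_b$ then it reaches $q_{b+1}$. Hence $A$ is disjoint from $\phi_{b+1}$.

Since $A$ ends in the subdisc of $D$ between $\phi_1$ and $\phi_{b+1}$, it has a final segment $A'$ that starts on $\phi_1\setminus\phi_{b+1}$ and afterwards lies in the interior of that subdisc. Similarly there is a tight path $B'$ to $q_a$ in $D$ that starts on $\phi_m\setminus\phi_{a-1}$, avoids $T$, and has no node that reaches $q_{a-1}$.

The extension of $A'$ through $q_b$ to $h$ separates $q_a$ from the start of $B'$ in $D$. So $A'$ meets $B'$. The last node of $A'$ in $B'$ has the required properties. This proves (2).

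\step{3}{If $2<a<b<m-1$, then $\lambda(z(a,b))<\lambda(z(a-1,b+1))$.}
Write $z=z(a,b)$ and $z'=z(a-1,b+1)$. The two paths from $z'$ in (2), extended to $h$, bound a closed disc $D'\subseteq D$. We call these two paths its {\em sides}. The disc $D'$ does not contain $T$, and has $q_b$ in its interior.

Every node of a side has $\lambda\le\lambda(z')$, and reaches $q_{a-1}$ or $q_{b+1}$. So no path of tight arcs from $z$ meets a side. Since $z$ reaches $q_b$, it lies in the interior of $D'$.

Suppose that $\lambda(z)=1$. The tight path in the last sentence of (2) meets a side before it arrives at $z$, at a node with $\lambda\ge2$. So $\lambda(z')\ge2$, as required.

Now suppose that $\lambda(z)\ge2$. Let $x=z$ if $z$ is a region, and otherwise let $x$ be the next node on a tight path from $z$ to $q_b$. Then $x$ is a region in the interior of $D'$, with $\lambda(x)=\lambda(z)$. Take $\sigma$-steps from $x$ until we reach a directed region. All regions visited have $\lambda\ge2$, so none is a petal, and the last is not in $D'$. Hence we meet a side, at a region $y$ say. If $\lambda(y)=\lambda(x)$, then all the steps from $x$ to $y$ are tight, which is impossible. So $\lambda(z)<\lambda(y)\le\lambda(z')$. This proves (3).

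\medskip
By (3), the nodes $z(2,m-1),z(3,m-2),\ldots$ have distinct values of $\lambda$, all between $1$ and $\eta+1$. So $\lfloor(m-2)/2\rfloor\le\eta+1$, that is, $m\le2\eta+5$. This proves \ref{fan}.\bbox

\noindent{\bf Proof of \ref{petals}.}\ \ Let $s=\eta^{O(1)}$ be an upper bound for the numbers in \ref{twosided} and \ref{fan}. For each class $\mathcal K$, put all of $\mathcal Q$ into $\Lambda_h$ if $|\mathcal Q|\le(4\eta+1)s$, and otherwise put in any $(4\eta+1)s+1$ of its members. This takes polynomial time, and $|\Lambda_h|=\eta^{O(1)}$ by \ref{classes}.

Let $p\in\mathcal K$. If all of $\mathcal Q$ was kept, some $q\in\mathcal Q$ is blocked only by obstacles that block $p$, and we are done. Otherwise, consider the at most $2\eta$ obstacles with centres in $\mathcal M$ that do not block $p$. By \ref{fan}, each blocks at most $2s$ members of $\mathcal Q^+\cup\mathcal Q^-$. By \ref{twosided}, $\mathcal Q$ has at most $s$ other members. So some kept member $q$ is blocked by none of these obstacles. Since $p$ and $q$ are in the same class, this proves \ref{petals}.\bbox

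\section{The main result}

Now we can reduce the degree.

\begin{thm}\label{sparse}
In polynomial time we can find a subdigraph $G'$ of $G$, with $\nu(G')=\nu(G)$, that is the union of $\eta^{O(1)}$ directed cycles.
\end{thm}
\Proof Let $\Lambda$ be the union of the sets $\Lambda_h$ over all hubs $h$. Let $G'$ be the union of
\begin{itemize}
\item the boundaries of the regions in $\Lambda$; and
\item the cycles $\partial P$, where $P$ is a large hole of a ball $B_j^\sigma(S)$, $j\le\eta$, and $S$ is a landmark or a member of $\Lambda$.
\end{itemize}
These are $\eta^{O(1)}$ directed cycles. Since $\Lambda\ne\emptyset$, we may assume that $\nu(G)\ge2$.

Call a member of a maximum packing an {\em end} if one of its sides contains no other member. That side includes a directed region, and we can replace the end by the boundary of this region. So there is a maximum packing in which the empty side of every end is a single region; call these its {\em end regions}. Choose such a packing $\mathcal A$ with as few end regions outside $\Lambda$ as possible.

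Let $p$ be an end region, and let $r\in V(p)$ be a hub. Apply \ref{push} to $r$ and the packing obtained from $\mathcal A$ by removing the boundary of $p$. We obtain a packing $\mathcal A'$, and the set $\mathcal M$ consists of the other end regions of $\mathcal A$. By the first bullet of \ref{push}, $V(p)$ is disjoint from $V(I(Z))$ for every $Z\in\mathcal A'$.

\step{1}{$p\in\Lambda$.}
Apply \ref{petals} to the hub $r$, with $p$ and $\mathcal M$, and let $q\in\Lambda_r$ be the petal it provides. Suppose that $V(q)$ meets some $Z\in\mathcal A'$. If $Z$ is minimal, let $S\in\mathcal M$ be its inside, and let $j=0$ and $\sigma=+$. Otherwise, by \ref{push}, $V(q)$ meets $V(B^\sigma_j(S))$ for a ball $B_j^\sigma(S)\subseteq I(Z)$, where $j\le\eta$ and $S$ is a landmark or in $\mathcal M$. In both cases
$$d^\sigma(S,q)\le j<d^\sigma(S,p)\le d^\sigma(S,r)\le d^\sigma(S,q)+1\le j+1.$$
So $(\sigma,S)$ is an obstacle for $r$ that blocks $q$ and not $p$, a contradiction.

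Hence adding the boundary of $q$ to $\mathcal A'$ gives a maximum packing, whose end regions are $q$ and the members of $\mathcal M$. By the choice of $\mathcal A$, this proves (1).

\medskip
Since (1) holds for every end region, $\mathcal M\subseteq\Lambda$. So the boundary of $p$, and the minimal members of $\mathcal A'$, are in $G'$.

Let $e$ be an edge of a non-minimal $Z\in\mathcal A'$, and let $B\subseteq I(Z)$ be the ball given by \ref{push}. The regions not in $I(Z)$ form a connected set that includes $\St(r)$, so they lie in a large hole $P$ of $B$. Thus $e$ belongs to $\partial P$, and hence to $G'$. So $\mathcal A'$ and the boundary of $p$ form a maximum packing of $G$ contained in $G'$. This proves \ref{sparse}.\bbox

\noindent{\bf Proof of \ref{main}.}\ \ Draw the digraph in the sphere, and find the packing of \ref{approx}. If it has at least $k$ members we are done, so we may assume that there is no packing of size $4k$. By \ref{solid}, it suffices to find a maximum packing in a solid subdigraph $G$.

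By \ref{approx} we can find a set of hubs for $G$, with $\eta=144k$. By \ref{sparse} we can replace $G$ by a subdigraph $G'$ of maximum degree $\Delta=k^{O(1)}$. Apply \ref{solid} to $G'$, and \ref{degree} to each solid subdigraph that arises, using the hubs it contains. The total time is $k^{O(\sqrt k)}n^{O(1)}$. This proves \ref{main}.\bbox

\section{A lower bound}

The exponential time hypothesis implies that the stability number $\alpha(J)$ of an $m$-vertex planar graph $J$ cannot be computed in time $2^{o(\sqrt m)}$ (see~\cite{book}). A routine reduction gives:

\begin{thm}\label{lower}
Under the exponential time hypothesis, no algorithm decides whether $\nu(G)\ge k$ in time $2^{o(\sqrt k)}n^{O(1)}$, even for planar digraphs $G$ of maximum degree four.
\end{thm}
\Proof We may assume that $J$ has minimum degree at least two. Subdivide each edge twice to form $J'$, so that $\alpha(J')=\alpha(J)+|E(J)|$. Let $G$ have vertex set $E(J')$. For each $u\in V(J')$, give $G$ a directed cycle $C_u$ through the edges at $u$, in clockwise order. Then $G$ is planar, has maximum degree four, and has $O(m)$ vertices. The cycles $C_u,C_{u'}$ are disjoint if and only if $u,u'$ are distinct and nonadjacent.

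Any other directed cycle of $G$ follows a closed trail of $J'$. So it contains both vertices of $C_u$ for some subdividing vertex $u$, and in a packing it can be replaced by $C_u$. Hence $\nu(G)=\alpha(J')$. Since $\nu(G)=O(m)$, this proves \ref{lower}.\bbox

Two questions remain. We do not know whether the logarithm in \ref{main} can be removed. Also, although the digraph in \ref{sparse} is a union of few cycles, it may have many vertices, so we have not shown that the problem has a polynomial kernel.

\end{document}
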